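\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Explicit high-dimensional permutations\\ without large empty boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every $d$-dimensional permutation of order $n$ has an empty box of volume $\Omega(n^2)$. Linial and Luria asked for explicit permutations with small discrepancy, and in particular with no large empty box. The best examples obtained from groups give the bound $O(n^{(2d+4)/3})$. For every $d\geq 3$ we construct explicit $d$-dimensional permutations in which all empty boxes have volume at most $n^{3+o(1)}$.

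More precisely, if the sides of a box can be divided into two groups, each of volume at least $n^{1+o(1)}$, then the box contains the expected number of entries up to a loss of a factor $n^{o(1)}$. For odd $d$, empty cubes therefore have volume at most $n^{2+o(1)}$. We also discuss the connection to groups, spreading sets and randomness extractors.
\end{abstract}

\section{Introduction}

A \emph{$d$-dimensional permutation} of order $n$ consists of an $n$-element set $V$ and a family $\mathcal{P}\subseteq V^{d+1}$, such that any values in any $d$ of the coordinates extend to exactly one member of $\mathcal{P}$. We call the members of $\mathcal{P}$ \emph{entries}. For $d=1$ these objects are the usual permutations, and for $d=2$ they are the Latin squares. They exist for all $d$ and $n$, since the solutions of $x_0x_1\cdots x_d=1$ in a group form one.

\begin{defn}
A \emph{box} is a set $T=A_0\times\dots\times A_d\subseteq V^{d+1}$. Its \emph{sides} are the sets $A_j$ and its \emph{volume} is $\vol(T)=\prod_j|A_j|$. It is a \emph{cube} if all sides have the same size, and it is \emph{empty} if it contains no entry. The largest volume of an empty box of $\mathcal{P}$ is denoted by $\varepsilon(\mathcal{P})$.
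\end{defn}

The entries have density $1/n$, so one expects $\vol(T)/n$ of them in $T$. Linial and Luria proposed the following analogue of the expander mixing lemma.

\begin{conj}[Linial and Luria \cite{LL}]\label{conj}
For every $d\geq2$ there are $d$-dimensional permutations $\mathcal{P}$ of arbitrarily large order $n$ such that every box $T$ satisfies $|\mathcal{P}\cap T|=\vol(T)/n+O(\sqrt{\vol(T)})$.
\end{conj}

Such a permutation has $\varepsilon(\mathcal{P})=O(n^2)$, while $\varepsilon(\mathcal{P})=\Omega(n^2)$ always holds \cite{LL}. Linial and Luria attained the order $n^2$ for $d=2,3$ by a randomised construction, and Kwan and Sudakov \cite{KS} bounded the discrepancy of random Latin squares. These arguments exhibit no particular permutation. The first open problem in \cite{LL} asks for explicit examples, and we study it for empty boxes. A family of permutations is called \emph{explicit} here if, given its defining parameters, the missing coordinate of an entry can be computed from the other $d$ in time polynomial in $\log n$.

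\begin{problem}[Explicit permutations without large empty boxes]\label{prob}
How small can $\varepsilon(\mathcal{P})$ be in an explicit family of $d$-dimensional permutations?
\end{problem}

The best earlier answer known to us comes from the quasirandom groups of Gowers \cite{Gowers}. They give $O(n^{8/3})$ for Latin squares and $O(n^{(2d+4)/3})$ in dimension $d$, see \cite{BNP}. No choice of the group gives an exponent below $d/2+1$, as we recall in Section 4. We show that explicit permutations can have an exponent which does not depend on $d$. The following notion describes the boxes that we control.

\begin{defn}
The box $A_0\times\dots\times A_d$ \emph{splits at} $\lambda$ if there is a partition $\{0,\dots,d\}=I_1\cup I_2$ with $\prod_{j\in I_1}|A_j|\geq\lambda$ and $\prod_{j\in I_2}|A_j|\geq\lambda$.
\end{defn}

\begin{theorem}\label{main}
For every $d\geq3$ there is an explicit infinite family of $d$-dimensional permutations with the following property. If $\mathcal{P}$ is a member of order $n$, then for some
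$$\omega=\exp\left(O_d\big(\sqrt{\log n\log\log n}\big)\right)=n^{o(1)},$$
every box $T$ that splits at $\omega n$ satisfies
$$|\mathcal{P}\cap T|\geq\frac{\vol(T)}{\omega n}.$$
\end{theorem}

\begin{cor}\label{cor}
In these permutations, an empty box whose longest side has size $s$ has volume less than $\omega^2n^2s$. In particular
$$\varepsilon(\mathcal{P})\leq n^{3+o(1)}.$$
Every empty cube has side less than $(\omega n)^{1/\lfloor (d+1)/2\rfloor}$, so for odd $d$ its volume is at most $n^{2+o(1)}$.
\end{cor}

This improves the group bound for every $d\geq3$, and places the answer to Problem \ref{prob} between $n^2$ and $n^{3+o(1)}$ in all dimensions. For cubes in odd dimension it matches, up to $n^{o(1)}$, the bound that Conjecture \ref{conj} would give. We do not reach the exponent $2$ for all boxes. We also prove nothing new for Latin squares, and give no upper bound on the number of entries in a box.

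Our construction resembles one of Bl\'azsik and Nagy \cite{BN}. They obtain expanding Steiner triple systems from the Bose--Skolem construction, where an affine rule over $\F_p$ is selected by the classes of the points. A sumset inequality, the Cauchy--Davenport theorem, then shows that \emph{every} set has many neighbours. Our scheme differs in two ways. First, we need the sizes of sets to multiply rather than add. For this we use a small family of linear rules, most of which expand any given set. Second, a fixed partition into classes would create huge empty boxes. So our rule is selected by a label which can be computed from any $d$ coordinates of an entry, but which no large box can keep constant. This selection is the main new ingredient.

Section 2 constructs the linear rules and proves their expander property. Section 3 assembles them into one permutation and proves Theorem \ref{main} and Corollary \ref{cor}. Section 4 treats related results and open problems. Two published theorems on extractors are used as black boxes, and the routine adjustment of their parameters is left to the Appendix.

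\section{Expander property of linear equations}

The Cauchy--Davenport theorem states that $|A+B|\geq\min\{p,|A|+|B|-1\}$ for nonempty $A,B\subseteq\F_p$. Intervals show that it is sharp, and the equation $x_0+\dots+x_d=0$ over $\F_p$ has empty boxes of volume $\Omega_d(p^{d+1})$. In this section we obtain much faster growth by allowing $p^3$ different equations in vector variables.

\begin{nota}
We fix $d\geq3$ and put $I=\{0,\dots,d\}$, $D=d+1$ and $\gamma=1/(2D^2)$. Throughout, $p$ is a prime which is sufficiently large in terms of $d$, and
$$k=\left\lfloor\frac{\log p}{4\log\log p}\right\rfloor,\qquad \eta=k^{-3k},\qquad U=\F_p^k,\qquad \Theta=\F_p^3 .$$
Note that $k\to\infty$ with $p$, and that $\eta\geq p^{-3/4}$.
\end{nota}

\begin{construction}\label{matrices}
For a polynomial $f\in\F_p[X]$ and $\alpha\in\F_p$, let
$$W_\alpha(f)=\big(f(\alpha),f(\alpha+1),\dots,f(\alpha+k)\big)\in U\times\F_p .$$
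For $\beta,\lambda\in\F_p$, define $\pi_{\beta,\lambda}:U\times\F_p\to U$ by
$$\pi_{\beta,\lambda}(w,w')=w+w'\lambda\,(1,\beta,\dots,\beta^{k-1}).$$
Regard $y\in U$ as the coefficient vector of a polynomial $y(X)$ of degree less than $k$. For $j\in I$ and $t=(\alpha,\beta,\lambda)\in\Theta$, consider the linear map
$$M'_{j,t}:U\to U,\qquad y\mapsto\pi_{\beta,\lambda}\big(W_\alpha(X^{jk}y(X))\big).$$
Call $t$ \emph{regular} if $M'_{j,t}$ is invertible for all $j\in I$. Let $M_{j,t}=M'_{j,t}$ if $t$ is regular, and let $M_{j,t}$ be the identity otherwise.
\end{construction}

\begin{prop}\label{expand}
Let $\emptyset\neq J\subseteq I$ and let $Y\subseteq U^J$ satisfy $|Y|\geq p^{k+1}$. Choose $(t,z)\in\Theta\times U$ uniformly at random. With probability at least $1-2\gamma$, the equation
$$\sum_{j\in J}M_{j,t}\,y_j=z$$
has at least $|Y|/(4p^{k+1})$ solutions $y\in Y$.
\end{prop}

We need two lemmas. The first is the argument of Guruswami, Umans and Vadhan \cite{GUV}, in its form for the folded Reed--Solomon codes of Guruswami and Rudra \cite{GR}. We give the proof with the shift $X\mapsto X+1$. As in the Cauchy--Davenport theorem, it rests on the fact that no nonempty proper subset of $\F_p$ is closed under this shift.

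\begin{lemma}\label{window}
Let $\mathcal{F}$ be a set of at least $p^{k+1}$ polynomials over $\F_p$ of degree less than $Dk$. Then fewer than $\gamma p/3$ elements $\alpha\in\F_p$ satisfy $|W_\alpha(\mathcal{F})|<\eta p^{k+1}$.
\end{lemma}

\begin{proof}
Suppose that $L$ is a set of $\ell=\lceil\gamma p/3\rceil$ such elements, and put $e=\lfloor \ell/(2(k+1)Dk)\rfloor$. Consider polynomials $Q(X,Y_0,\dots,Y_k)$ of degree less than $\ell/2$ in $X$ and at most $e$ in each $Y_i$. They form a vector space of dimension
$$\lceil \ell/2\rceil(e+1)^{k+1}\geq\frac{\ell}{2}\left(\frac{\gamma p}{12Dk^2}\right)^{k+1}>\ell\eta p^{k+1},$$
as $k$ is large. Hence some nonzero $Q$ vanishes at all points $(\alpha,W_\alpha(f))$ with $\alpha\in L$ and $f\in\mathcal{F}$. For $f\in\mathcal{F}$, the polynomial
$$Q\big(X,f(X),f(X+1),\dots,f(X+k)\big)$$
has degree less than $\ell/2+(k+1)eDk\leq\ell$. It vanishes on $L$, so it is the zero polynomial.

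Let $\theta$ be a root of $X^p-X-1$. Its conjugates are $\theta^{p^i}=\theta+i$, so $\theta$ has degree $p$ over $\F_p$, and $f(\theta+i)=f(\theta)^{p^i}$. Thus $f(\theta)$ is a root of
$$Q^*(Z)=Q\big(\theta,Z,Z^p,\dots,Z^{p^k}\big)$$
for every $f\in\mathcal{F}$. Since $e<p$, distinct monomials in $Y_0,\dots,Y_k$ turn into distinct powers of $Z$, all with exponent less than $p^{k+1}$. Since $Q$ has degree less than $p$ in $X$, a nonzero coefficient stays nonzero at $X=\theta$. So $Q^*$ is nonzero and has fewer than $p^{k+1}$ roots. But $Dk\leq p$, so the values $f(\theta)$, $f\in\mathcal{F}$, are distinct. This is a contradiction.
\end{proof}

\begin{lemma}\label{project}
Let $Z\subseteq U\times\F_p$ satisfy $|Z|\geq\eta p^{k+1}$. If $\beta,\lambda\in\F_p$ and $z\in U$ are independent and uniform, then $z\notin\pi_{\beta,\lambda}(Z)$ has probability at most $k/(\eta p)$.
\end{lemma}

\begin{proof}
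Put $v=\lambda(1,\beta,\dots,\beta^{k-1})$, and let $r(z)$ be the number of points of $Z$ that $\pi_{\beta,\lambda}$ maps to $z$. For all $\beta,\lambda$ the average of $r$ is $m=|Z|/p^k\geq\eta p$. With unnormalised Fourier transforms we have $\widehat r(\xi)=\widehat{1_Z}(\xi,\xi\cdot v)$, so by Parseval's identity
$$\mathbb{E}_z\,(r(z)-m)^2=p^{-2k}\sum_{\xi\neq0}\big|\widehat{1_Z}(\xi,\xi\cdot v)\big|^2 .$$
For $\xi\neq0$, the product $\xi\cdot v$ is $\lambda$ times a nonzero polynomial in $\beta$ of degree less than $k$. It therefore takes any given value with probability at most $k/p$. Averaging over $\beta,\lambda$ and applying Parseval's identity again gives
$$\mathbb{E}\,(r(z)-m)^2\leq\frac kp\cdot p^{-2k}\cdot p^{k+1}|Z|=km .$$
By Chebyshev's inequality, $r(z)=0$ has probability at most $k/m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{expand}]
First we count the irregular $t$. If $\alpha\notin\{0,-1,\dots,-(k-1)\}$ and $\lambda=0$, then $M'_{j,t}$ evaluates $y(X)$ at $k$ distinct points and multiplies the values by nonzero scalars, so it is invertible. Changing $\lambda$ adds a multiple of a fixed matrix of rank at most one. So for such $\alpha$ and any $\beta$, the determinant is a nonzero polynomial of degree at most one in $\lambda$. Hence the proportion of irregular $t$ is at most $(k+D)/p$.

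Next we show that a solution exists with probability at least $1-\gamma$. The polynomials $f_y=\sum_{j\in J}X^{jk}y_j(X)$, $y\in Y$, are distinct and have degree less than $Dk$. For regular $t$, the left hand side of the equation is $\pi_{\beta,\lambda}(W_\alpha(f_y))$. By Lemmas \ref{window} and \ref{project}, the probability that there is no solution is at most
$$\frac{k+D}{p}+\frac\gamma3+\frac{k}{\eta p}\leq\gamma .$$

Finally, $Y$ contains $q\geq|Y|/(2p^{k+1})$ pairwise disjoint subsets of size $p^{k+1}$, and the last paragraph applies to each of them. By Markov's inequality, with probability at least $1-2\gamma$ at least $q/2$ of them contain a solution.
\end{proof}

\section{Permutations without large empty boxes}

\subsection{Construction -- selecting the equation}

For each $t$, the equation $\sum_jM_{j,t}y_j=0$ defines a $d$-dimensional permutation. It is a relabelled group table, so it has huge empty boxes. By Proposition \ref{expand}, however, a given box which splits is met by most of these $p^3$ permutations. Our task is to merge them into one, and for this we recall two theorems. Distributions are called \emph{$\delta$-close} if their total variation distance is at most $\delta$.

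\begin{theorem}[Guruswami, Umans and Vadhan \cite{GUV}]\label{seeded}
Fix $\delta>0$. For all sufficiently large integers $\kappa\leq N$ there is a function
$$\mathrm{Ext}:\{0,1\}^N\times\{0,1\}^b\to\{0,1\}^{\lfloor\kappa/2\rfloor},\qquad b=O(\log N),$$
computable in time polynomial in $N$, with the following property. If $y$ is uniform on a set of at least $2^\kappa$ strings, and $\tau\in\{0,1\}^b$ is uniform and independent of $y$, then $(\tau,\mathrm{Ext}(y,\tau))$ is $\delta$-close to uniform.
\end{theorem}

\begin{theorem}[Chattopadhyay and Zuckerman \cite{CZ}, Li \cite{Li}]\label{twosource}
There are absolute constants $c,C>0$ such that for all sufficiently large $N$ and all $(\log N)^C\leq\kappa\leq N$ there is a function
$$F:\{0,1\}^N\times\{0,1\}^N\to\{0,1\}^{\lfloor\kappa^c\rfloor},$$
computable in time polynomial in $N$, with the following property. If $y,y'$ are independent and neither takes any value with probability more than $2^{-\kappa}$, then $F(y,y')$ is $N^{-c}$-close to uniform.
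\end{theorem}

We use them only through the next lemma, which is proved in the Appendix. Call a random element of $U$ \emph{diffuse} if it takes each value with probability at most $1/p$.

\begin{lemma}\label{tools}
There are a group $\Xi=\mathbb{Z}_2^b$ with $b=O_d(\log\log p)$ and functions
$$S=(S_i)_{i\in I}:U\times\Xi\to\Theta^I,\qquad E=(E_i)_{i\in I}:U\times U\to\Xi^I,$$
computable in time polynomial in $\log p$, with the following properties.
\begin{enumerate}[(i)]
\item For $B\subseteq U$ and $\tau\in\Xi$, let $\phi(B,\tau)$ be the proportion of $\sigma\in\Theta^I$ with
$$|\{y\in B:S(y,\tau)=\sigma\}|<|B|/(2p^{3D}).$$
If $|B|\geq p^{7D}$, then the average of $\phi(B,\tau)$ over $\tau$ is at most $\gamma/D$.
\item If $y,y'$ are independent and diffuse, then $\Pr(E(y,y')\neq0)\leq\gamma$.
\item If $y,y'$ are independent and diffuse, then $\Pr(E(y,y')=v)\geq1/p$ for every $v\in\Xi^I$.
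\end{enumerate}
\end{lemma}

Below, $E$ determines a short label $\tau$. Then $S$, with $\tau$ as its seed, determines the longer label $t$. Using a short output of a two-source extractor as a seed for the same sources is an idea of Shaltiel \cite{Sh}, and of Gabizon and Shaltiel \cite{GS}.

\begin{construction}\label{perm}
Let $V=U\times(\Xi\times\Theta)^d$, so $n=|V|=p^{k+3d}2^{bd}$. Write the $j$th coordinate of a point of $V^{d+1}$ as
$$x_j=\big(y_j,\ (r_{j,i},u_{j,i})_{i\in I\setminus\{j\}}\big),\qquad y_j\in U,\quad r_{j,i}\in\Xi,\quad u_{j,i}\in\Theta .$$
The point belongs to $\mathcal{P}$ if and only if there are $\tau\in\Xi$ and $t\in\Theta$ such that
\begin{align}
\sum_{j\neq i}r_{j,i}+\sum_{\substack{j<l\\ j,l\neq i}}E_i(y_j,y_l)&=\tau\qquad\text{for all }i\in I,\label{eq1}\\
\sum_{j\neq i}\big(u_{j,i}+S_i(y_j,\tau)\big)&=t\qquad\text{for all }i\in I,\label{eq2}\\
\sum_{j\in I}M_{j,t}\,y_j&=0.\label{eq3}
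\end{align}
\end{construction}

\begin{obs}\label{isperm}
$\mathcal{P}$ is a $d$-dimensional permutation. Given $p$, a missing coordinate can be computed in time polynomial in $\log n$.
\end{obs}

\begin{proof}
Suppose that all coordinates except $x_j$ are given. Equations \eqref{eq1} and \eqref{eq2} with $i=j$ do not involve $x_j$, so they determine first $\tau$ and then $t$. Since $M_{j,t}$ is invertible, \eqref{eq3} has a unique solution $y_j$. For each $i\neq j$, equations \eqref{eq1} and \eqref{eq2} now have unique solutions $r_{j,i}$ and $u_{j,i}$. Every step takes time polynomial in $\log p$.
\end{proof}

\subsection{Proofs -- lower bound on the number of entries}

\begin{proof}[Proof of Theorem \ref{main}]
We take Construction \ref{perm} for all large primes $p$ and put $\omega=p^{25D^2}$. Since $\log n$ has order $(\log p)^2/\log\log p$, this $\omega$ has the stated size. Let $T=A_0\times\dots\times A_d$ split at $\omega n$, with parts $I_1,I_2$. Write $\vol_s=\prod_{j\in I_s}|A_j|$ for $s=1,2$, so that $\vol_s\geq\omega n\geq\omega p^k$.

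\medskip\noindent\emph{Step 1: cleaning the sides.}
Call $j$ \emph{long} if $|A_j|\geq p^{11D}$, and \emph{short} otherwise. Let $J_s$ be the set of long indices in $I_s$, and let $J=J_1\cup J_2$. We have
\begin{equation}\label{two}
|J_1|\geq2\quad\text{and}\quad|J_2|\geq2,
\end{equation}
since otherwise some $\vol_s$ would be at most $np^{11D^2}$.

For each short $l$, fix one element $x_l\in A_l$. For each long $j$, classify the elements of $A_j$ by all their components $r_{j,i},u_{j,i}$ and by the values of $E$ on the pairs which $y_j$ forms with the fixed $y_l$. There are at most $p^{3d}2^{bd+bD^2}\leq p^{3D}$ classes. Keep a largest class. Its elements are determined by their components $y_j$, which form a set $B_j\subseteq U$ with
$$|B_j|\geq|A_j|p^{-3D}\geq p^{8D}.$$
We only count entries with $y_j\in B_j$ for $j\in J$, and with all other data fixed as above.

By Lemma \ref{tools}(i), we can fix $\tau$ such that $\sum_{j\in J}\phi(B_j,\tau)\leq\gamma$. With this $\tau$, equations \eqref{eq1}--\eqref{eq3} become
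\begin{align}
\sum_{\substack{j<l\\ j,l\in J\setminus\{i\}}}E_i(y_j,y_l)&=\rho_i\qquad(i\in I),\label{red1}\\
\sum_{j\in J\setminus\{i\}}S_i(y_j,\tau)&=t-c_i\qquad(i\in I),\label{red2}\\
\sum_{j\in J}M_{j,t}\,y_j&=z_t .\label{red3}
\end{align}
Here $\rho_i\in\Xi$ and $c_i\in\Theta$ are constants, and $z_t\in U$ depends only on $t$. For any fixed $t$, distinct solutions $(y_j)_{j\in J}\in\prod_jB_j$ give distinct entries in $T$.

For $\sigma\in\Theta^I$, put $B_j(\sigma)=\{y\in B_j:S(y,\tau)=\sigma\}$. Call $\sigma$ \emph{heavy} for $j$ if $|B_j(\sigma)|\geq|B_j|/(2p^{3D})$. In that case
\begin{equation}\label{heavy}
|B_j(\sigma)|\geq\frac{|A_j|}{2p^{6D}}\geq p^2 .
\end{equation}

\medskip\noindent\emph{Step 2: prescribing the values of $E$.}
By the \emph{value} of a pair $j<l$ in $J$ we mean $E(y_j,y_l)$. Using \eqref{two}, fix pairs $e_1\subseteq J_1$ and $e_2\subseteq J_2$. Define $v^1,v^2\in\Xi^I$ by
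$$(v^1_i,v^2_i)=(\rho_i,0)\ \text{ if }i\notin e_1,\qquad (v^1_i,v^2_i)=(0,\rho_i)\ \text{ if }i\in e_1 .$$
Since $e_1$ and $e_2$ are disjoint, \eqref{red1} holds whenever $e_1$ has value $v^1$, $e_2$ has value $v^2$, and all other pairs in $J$ have value $0$.

For $s\in\{1,2\}$ and a tuple $\sigma^s=(\sigma_j)_{j\in J_s}$ of elements of $\Theta^I$, let $Y_s(\sigma^s)$ be the set of those $y\in\prod_{j\in J_s}B_j(\sigma_j)$ for which $e_s$ has value $v^s$ and all other pairs in $J_s$ have value $0$. We claim that
\begin{equation}\label{big}
|Y_s(\sigma^s)|\geq\vol_s\cdot p^{-12D^2}\geq p^{k+1}\quad\text{if $\sigma_j$ is heavy for every $j\in J_s$.}
\end{equation}
Indeed, choose $y$ uniformly from the product. By Lemma \ref{tools}(iii), $e_s$ has value $v^s$ with probability at least $1/p$. Condition on this event. By \eqref{heavy}, each $y_j$ is still diffuse. The two variables of any pair other than $e_s$ are still independent, because at most one of them belongs to $e_s$. By Lemma \ref{tools}(ii), all these pairs have value $0$ with probability at least $1-\binom D2\gamma\geq1/2$. Using \eqref{heavy} for the long indices and the definition of the short ones, we get
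$$|Y_s(\sigma^s)|\geq\frac1{2p}\prod_{j\in J_s}|B_j(\sigma_j)|\geq\frac1{2p}\prod_{j\in I_s}\frac{|A_j|}{p^{11D}},$$
and \eqref{big} follows.

\medskip\noindent\emph{Step 3: solving the linear equation in two halves.}
Choose $t\in\Theta$ uniformly. Then choose $\sigma=(\sigma_j)_{j\in J}$, where $\sigma_j=(\sigma_{j,i})_{i\in I}\in\Theta^I$, uniformly among the solutions of
\begin{equation}\label{labels}
\sum_{j\in J\setminus\{i\}}\sigma_{j,i}=t-c_i\qquad(i\in I).
\end{equation}
Independently, choose $z\in U$ uniformly, and put $z^1=z$ and $z^2=z_t-z$. Let $\sigma^s$ be the restriction of $\sigma$ to $J_s$.

The equations in \eqref{labels} involve disjoint sets of unknowns. By \eqref{two}, each contains an unknown from $\sigma^1$ and an unknown from $\sigma^2$. This gives the first of the following two facts, and the second is immediate.
\begin{enumerate}[(a)]
\item For each $s$, the triple $(t,z^s,\sigma^s)$ is uniformly distributed.
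\item The \emph{diagonal} unknowns $\sigma_{j,j}$, $j\in J$, do not occur in \eqref{labels}. They are uniform, and independent of each other and of all the other choices.
\end{enumerate}
Define
$$R_s=\Big\{y\in Y_s(\sigma^s):\sum_{j\in J_s}M_{j,t}\,y_j=z^s\Big\},\qquad m_s=\frac{\vol_s\cdot p^{-12D^2}}{4p^{k+1}},$$
and say that half $s$ \emph{succeeds} if $|R_s|\geq m_s$. By (a) and the choice of $\tau$, all $\sigma_j$ with $j\in J_s$ are heavy with probability at least $1-\gamma$. For every such $\sigma^s$, the pair $(t,z^s)$ is conditionally uniform, so \eqref{big} and Proposition \ref{expand} apply. Hence each half succeeds with probability at least $1-3\gamma$.

Every element of $R_1\times R_2$ satisfies \eqref{red2} and \eqref{red3}. By Step 2, it satisfies \eqref{red1} as well if all pairs with one index in $J_1$ and the other in $J_2$ have value $0$. Call it \emph{good} in this case.

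\medskip\noindent\emph{Step 4: the pairs between the halves.}
Choose $y^s$ uniformly from $R_s$ if half $s$ succeeds, and uniformly from $U^{J_s}$ otherwise, with fresh randomness for each $s$. Condition on $t$, $z$ and all non-diagonal $\sigma_{j,i}$. Then $y^s$ depends only on its fresh randomness and on the diagonal unknowns with index in $J_s$. So $y^1$ and $y^2$ are conditionally independent, by (b).

Let $j\in J_s$ and $w\in U$. If half $s$ succeeds and $y^s_j=w$, then $\sigma_{j,j}=S_j(w,\tau)$, and this equality has probability $p^{-3}$. Thus $y^s_j=w$ has conditional probability at most $p^{-3}+p^{-k}\leq1/p$, so $y^s_j$ is diffuse. By Lemma \ref{tools}(ii), each of the at most $D^2/4$ pairs between $J_1$ and $J_2$ has nonzero value with probability at most $\gamma$.

Removing the conditioning, we see that with probability at least
$$1-6\gamma-D^2\gamma/4\geq1/2$$
both halves succeed and $(y^1,y^2)$ is good. Hence the expected number of good elements of $R_1\times R_2$ is at least $m_1m_2/2$. Fix $t$ and $\sigma$ for which the average of this number over $z$ is at least $m_1m_2/2$. Different $z$ give disjoint sets $R_1$, so
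$$|\mathcal{P}\cap T|\geq p^k\cdot\frac{m_1m_2}{2}=\frac{\vol(T)}{32\,p^{24D^2+k+2}}\geq\frac{\vol(T)}{\omega n}.$$
Together with Observation \ref{isperm}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that $\vol(T)\geq\omega^2n^2s$, where $s$ is the size of the longest side. Put indices into $I_1$ one by one until the product of the corresponding sizes reaches $\omega n$. This product is less than $\omega ns$, so the product of the other sizes exceeds $\omega n$. Thus $T$ splits at $\omega n$ and is not empty. A cube of side $s$ splits at $s^{\lfloor(d+1)/2\rfloor}$, which gives the second claim.
\end{proof}

\section{Related results and open problems}

\subsection{Groups}

Linial and Luria deduced from a theorem of Kedlaya \cite{Ked} that the Latin square of any group has an empty box of volume $\Omega(n^{33/14})$. In higher dimension the obstruction is stronger. By a theorem of Lev \cite{Lev}, a group $G$ of composite order $n$ has a proper subgroup $H$ of order at least $\sqrt n$. The box $H^d\times(G\setminus H)$ contains no solution of $x_0\cdots x_d=1$, and its volume is at least $n^{d/2+1}/2$. For prime $n$, intervals give empty boxes of volume $\Omega_d(n^{d+1})$. Hence for $d\geq5$ and large $n$, Construction \ref{perm} has smaller empty boxes than every group of the same order.

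\subsection{Spreading sets}

A $d$-dimensional permutation defines a $d$-ary operation, which sends $(x_1,\dots,x_d)$ to the missing coordinate $x_0$. In analogy with the closure studied in \cite{BN}, one may ask which sets generate $V$ in a single step. Such a set has at least $n^{1/d}$ elements. Applying Theorem \ref{main} to the boxes $\{x\}\times A^d$ gives the following.

\begin{obs}
Let $d\geq4$. In Construction \ref{perm}, every $A\subseteq V$ with $|A|\geq(\omega n)^{1/\lfloor d/2\rfloor}$ generates $V$ in a single step.
\end{obs}

\subsection{Extractors and explicit designs}

Extractors for several independent sources, such as those of Barak, Impagliazzo and Wigderson \cite{BIW}, are explicit functions which are well distributed on large boxes. They are not required to be bijective in each variable, and this requirement is the difficulty in Problem \ref{prob}. The closest explicit result for designs that we know is due to Chattopadhyay and Goodman \cite{CG}. For even $r$, they construct partial Steiner systems with parameters $(r-1,r,n)$ and independence number $O(n^{2/r})$. This is the exponent of Corollary \ref{cor} for cubes, with $r=d+1$. Their result concerns a single set of points, whereas the sides of our boxes are unrelated sets.

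\subsection{Open problems}

The factor $n$ between our bound and the lower bound comes from boxes that do not split, such as those with only three sides of size greater than one. Fixing $d-2$ coordinates of a $d$-dimensional permutation yields a Latin square. Therefore an explicit exponent below $8/3$ in any dimension would improve on Gowers' bound for Latin squares.

\begin{problem}
Is there an explicit family of $d$-dimensional permutations with $\varepsilon(\mathcal{P})\leq n^{2+o(1)}$?
\end{problem}

\begin{problem}
Is there an absolute constant $C$ and, for each $d$, an explicit family in which every box of volume at least $n^C$ contains $(1+o(1))\vol(T)/n$ entries?
\end{problem}

\begin{problem}
Extend Theorem \ref{main} to all sufficiently large orders $n$.
\end{problem}

\section{Appendix -- Proof of Lemma \ref{tools}}

Put $N=\lceil k\log_2p\rceil$ and identify $U$ with a subset of $\{0,1\}^N$. Note that $N\leq(\log p)^2$.

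Apply Theorem \ref{seeded} with $\delta=\gamma/(4D)$ and $\kappa=\lfloor7D\log_2p\rfloor$. This defines $b=O_d(\log\log p)$. Read the output as an integer, reduce it modulo $p^{3D}$, and identify the residues with the elements of $\Theta^I$. Call the result $S$. The output has at least $p^{7D/2}/4$ possible values, so the reduction adds at most $4p^{-D/2}\leq\delta$ to the error. Thus $(\tau,S(y,\tau))$ is $2\delta$-close to uniform when $y$ is uniform on a set $B$ with $|B|\geq p^{7D}$. Every pair $(\tau,\sigma)$ counted by $\phi(B,\tau)$ receives less than half of its uniform probability. The proportion of such pairs is therefore at most $4\delta=\gamma/D$, which is (i).

Let $g=\lceil\log_2(2/\gamma)\rceil$ and $h=g+Db$, so that $2^h=(\log p)^{O_d(1)}$. With $c,C$ as in Theorem \ref{twosource}, put
$$N'=\max\{N,\lceil2^{(h+1)/c}\rceil\}=(\log p)^{O_d(1)},\qquad\kappa'=\lfloor\log_2p\rfloor .$$
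For large $p$ we have $(\log N')^C\leq\kappa'\leq N'$ and $\lfloor(\kappa')^c\rfloor\geq h$. Pad the elements of $U$ with zeros to length $N'$, apply the function of Theorem \ref{twosource} with parameters $N'$ and $\kappa'$, and keep the first $h$ bits of the output. For independent diffuse inputs, this string is $2^{-h-1}$-close to uniform.

If the first $g$ bits of the string are zero, let $E$ be its last $Db$ bits, read as an element of $\Xi^I$. Otherwise let $E=0$. Then
$$\Pr(E\neq0)\leq2^{-g}+2^{-h-1}\leq\gamma\qquad\text{and}\qquad\Pr(E=v)\geq2^{-h}-2^{-h-1}\geq1/p$$
for every $v\in\Xi^I$, which proves (ii) and (iii). Both $S$ and $E$ are computable in time polynomial in $\log p$. \qed

\begin{thebibliography}{99}

\bibitem{BNP} L. Babai, N. Nikolov, L. Pyber, Product growth and mixing in finite groups, Proc. 19th ACM--SIAM Symposium on Discrete Algorithms (2008), 248--257.

\bibitem{BIW} B. Barak, R. Impagliazzo, A. Wigderson, Extracting randomness using few independent sources, SIAM J. Comput. 36 (2006), 1095--1118.

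\bibitem{BN} Z. L. Bl\'azsik, Z. L. Nagy, Spreading linear triple systems and expander triple systems, arXiv:1906.03149.

\bibitem{CG} E. Chattopadhyay, J. Goodman, Improved extractors for small-space sources, Proc. 62nd IEEE Symposium on Foundations of Computer Science (2021).

\bibitem{CZ} E. Chattopadhyay, D. Zuckerman, Explicit two-source extractors and resilient functions, Ann. of Math. 189 (2019), 653--705.

\bibitem{GS} A. Gabizon, R. Shaltiel, Increasing the output length of zero-error dispersers, Random Structures Algorithms 40 (2012), 74--104.

\bibitem{Gowers} W. T. Gowers, Quasirandom groups, Combin. Probab. Comput. 17 (2008), 363--387.

\bibitem{GR} V. Guruswami, A. Rudra, Explicit codes achieving list decoding capacity: error-correction with optimal redundancy, IEEE Trans. Inform. Theory 54 (2008), 135--150.

\bibitem{GUV} V. Guruswami, C. Umans, S. Vadhan, Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes, J. ACM 56 (2009), Article 20.

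\bibitem{Ked} K. S. Kedlaya, Large product-free subsets of finite groups, J. Combin. Theory Ser. A 77 (1997), 339--343.

\bibitem{KS} M. Kwan, B. Sudakov, Intercalates and discrepancy in random Latin squares, Random Structures Algorithms 52 (2018), 181--196.

\bibitem{Lev} A. Lev, On large subgroups of finite groups, J. Algebra 152 (1992), 434--438.

\bibitem{Li} X. Li, Improved two-source extractors, and affine extractors for polylogarithmic entropy, Proc. 57th IEEE Symposium on Foundations of Computer Science (2016), 168--177.

\bibitem{LL} N. Linial, Z. Luria, Discrepancy of high-dimensional permutations, Discrete Analysis 2016:11; arXiv:1512.04123.

\bibitem{Sh} R. Shaltiel, How to get more mileage from randomness extractors, Random Structures Algorithms 33 (2008), 157--186.

\end{thebibliography}

\end{document}
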